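**Exact hyperchaos synchronization with zero driving variables by arbitrarily small changes of one parameter**

Claude

*Autonomous unpublished manuscript*

Chaos synchronization and chaos control both took shape in 1990. Pecora and Carroll [1] locked a response system to a chaotic drive by feeding it some of the drive's variables. Ott, Grebogi and Yorke [2] showed that small changes of a parameter can govern chaotic motion. For hyperchaos it was later found that one scalar signal suffices if coupling terms are added to the response equations [3], and observer design makes such synchronization global [4].

A different approach uses no driving variable and acts only on the parameters of the response. Lai and Grebogi [5] let two chaotic maps run until they happen to be close, and then hold them together by changes of size $\epsilon$. The mean wait grows as a power of $1/\epsilon$. Liu and Chen [6] proposed a general parametric scheme, which was applied in [7] to the hyperchaotic Rössler model. The scheme of [7] changes four parameters and measures four variables. It is local, and it rests on the eigenvalues of a frozen Jacobian, which do not decide stability along a time-dependent orbit. Control of hyperchaos synchronization through one scalar signal has been demonstrated numerically [8,9].

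Less is known about the time needed. Targeting arguments [10] suggest a time of order $\ln(1/\epsilon)$. For flows, however, the phase along the orbit must also be matched, and chaos does not amplify perturbations in that direction. The link between small controls and chain recurrence is due to Colonius and Kliemann [11]. For maps on a set of box dimension $D$, Richeson and Wiseman [12] bound the chain mixing time by a quantity of order $\epsilon^{-2D}$. Exponential mixing would give a logarithmic time, but the published proofs known to me need extra structure, such as smooth foliations, a contact form or dimension three [13]. The superpolynomial mixing of typical hyperbolic flows [14] gives no logarithmic bound.

In this communication we prove that any one parameter of the Rössler model and any one measured variable suffice. The changes can be arbitrarily small, the two orbits can start anywhere on the attractor, and they coincide exactly after a finite time. For general flows we give a necessary and sufficient condition and lower the exponent $2D$ to $D$. For hyperbolic attractors of any dimension we prove a dichotomy: the optimal time is either $\ln(1/\epsilon)$ up to a factor $\ln\ln(1/\epsilon)$, or at least a power of $1/\epsilon$.

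The model is
$$\dot x=-y-z,\qquad \dot y=dx+ay+w,\qquad \dot z=3+xz,\qquad \dot w=cz+bw,\tag{1}$$
with $a=1/4$, $b=1/20$, $c=-1/2$, $d=1$. Write the goal system and a response with one changed parameter as
$$\dot X_g=f(X_g),\qquad \dot X=f(X)+u(t)G(X),\tag{2}$$
where $u$ is the parameter change. Let $\varphi_t$ be the free flow and $h$ the measured scalar.

A *$\delta$-chain* is a finite sequence of free orbit segments with jumps, allowed also at its ends, whose sizes add up to at most $\delta$ in every unit time interval. A compact invariant set $K$ is *chain transitive* if, for every $\delta>0$, any two of its points are joined by a $\delta$-chain in $K$. The $\omega$-limit set of every bounded orbit has this property [15].

**Theorem 1.** *Let $K$ be a compact chain transitive invariant set of (1). Choose any one of $a,b,c,d$ and any one of $x,y,z,w$.*

*(a) Let the free goal and response orbits tend to $K$, and let $\epsilon>0$. There are changes $|u|\le\epsilon$ of the chosen parameter, computed from the two records of the chosen variable, that give $X=X_g$ after a finite time.*

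*(b) For goal orbits in $K$ and any $\alpha>0$, a feedback using the same parameter and variable makes synchronization locally exponentially stable, with all conditional Lyapunov exponents at most $-\alpha$.*

*(c) Let the goal be bounded with $z_g>0$, and allow large changes. Then $c$ alone synchronizes every initial state in $\mathbb R^4$ in any prescribed time. The parameters $a,b,d$ together cannot synchronize every initial state, even asymptotically.*

Put $\Phi_p(t)=D\varphi_t(p)$. The proof rests on two conditions, required for $p$ in a neighborhood of $K$:

**(C)** The vectors $\Phi_p(t)^{-1}G(\varphi_tp)$, $0\le t\le1$, span the state space.

**(O)** The record $h(\varphi_tp)$, $0\le t\le 1$, determines $p$, and the covectors $Dh(\varphi_tp)\Phi_p(t)$ span the dual space.

We first show that (1) satisfies both along every orbit segment in $\mathbb R^4$. Solutions are analytic in $t$, so a product vanishes identically only if a factor does.

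No coordinate of an orbit vanishes identically. This is clear for $z$, and $w\equiv0$ forces $z\equiv0$. If $x\equiv0$, then $\dot z=3$ and $w=z/4-3$, while the last equation makes $z$ constant. If $y\equiv0$, then $w=-x=30z$ and $\dot z=z/30=3-30z^2$, which is impossible.

If (C) failed, a nonzero solution of the adjoint system
$$-\dot\psi_1=\psi_2+z\psi_3,\quad -\dot\psi_2=-\psi_1+\tfrac14\psi_2,\quad -\dot\psi_3=-\psi_1+x\psi_3-\tfrac12\psi_4,\quad -\dot\psi_4=\psi_2+\tfrac1{20}\psi_4$$
would satisfy $\psi\cdot G\equiv0$. For $a,b,c,d$ this product is $y\psi_2$, $w\psi_4$, $z\psi_4$, $x\psi_2$ respectively. So $\psi_2\equiv0$ or $\psi_4\equiv0$, and the latter implies the former. But $\psi_2\equiv0$ gives successively $\psi_1\equiv\psi_3\equiv\psi_4\equiv0$. This proves (C).

For (O), let $e$ be either the difference of two solutions with midpoint $(x,y,z,w)$, or a solution of the variational equation along $(x,y,z,w)$. In both cases
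$$\dot e_1=-e_2-e_3,\quad \dot e_2=e_1+\tfrac14e_2+e_4,\quad \dot e_3=ze_1+xe_3,\quad \dot e_4=-\tfrac12e_3+\tfrac1{20}e_4,\tag{3}$$
and $\dot z=3+xz+\kappa e_1e_3$, with $\kappa=1/4$ or $0$ respectively. The three linear equations of (1) still hold. Eliminating $y$ and $w$ from them gives
$$\mathcal Lz+\left(\partial_t-\tfrac1{20}\right)\left(\ddot x-\tfrac14\dot x+x\right)=0,\qquad \mathcal L=\partial_t^2-\tfrac3{10}\partial_t-\tfrac{39}{80}.\tag{4}$$

We must show that $e\equiv0$ if one component vanishes identically. If $e_4\equiv0$, then $e_3\equiv0$. If $e_3\equiv0$, then $z\not\equiv0$ and (3) gives $e\equiv0$. So suppose $e_3\not\equiv0$.

If $e_1\equiv0$, then $\mathcal Le_3=0$ and $\dot e_3=xe_3$. Hence
$$\dot x=R(x):=-x^2+\tfrac3{10}x+\tfrac{39}{80},\qquad \mathcal Lz=3x-\tfrac9{10}.$$
Now (4) is a polynomial equation for $x$ with leading term $-6x^4$, so $x$ is constant. Then (4) gives $x=18/59$, which is not a root of $R$.

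If $e_2\equiv0$, then $e_4=-e_1=30e_3$, $\dot e_3=e_3/30$ and $x=30z+1/30$. Now (4) is a third-order linear equation for $z$ with constant coefficients, so $z$ extends analytically to all real $t$. The identity
$$\dot z=3+z/30+30z^2-30\kappa\, e_3(0)^2\exp(t/15)$$
extends with it. It gives $\dot z\ge1+z^2$ on a negative half-line, which is impossible on any interval longer than $\pi$. This proves (O).

We now pass to the general case. Let $f,G,h$ be of class $C^2$ on $\mathbb R^n$. Let $K$ be a compact invariant set with more than one point, and assume (C) and (O) on a compact neighborhood $U$ of $K$. By (O), a free run of unit length identifies both states. We count time from the end of this run.

Let $T(\epsilon;p,q)$ be the infimum of the times $T$ for which some $|u|\le\epsilon$ takes the response from $p$ to $\varphi_Tq$ inside $U$. From then on $u=0$ keeps the two systems equal. Put $T(\epsilon)=\sup_{p,q\in K}T(\epsilon;p,q)$, and let $\nu(\epsilon)$ be the number of $\epsilon$-balls needed to cover $K$. All estimates below are for small $\epsilon$ and $\delta$, with positive constants $C,c_0$ independent of them.

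**Theorem 2.** *The time $T(\epsilon;p,q)$ is finite for all $p,q\in K$, all $\epsilon>0$ and all such $U$ if and only if $K$ is chain transitive. In that case*
$$c_0\ln(1/\epsilon)\le T(\epsilon)\le C\nu(\epsilon).\tag{5}$$

Fix a compact neighborhood $U_0$ of $K$ in the interior of $U$. The following lemma turns chains into true orbits and allows a small change of duration.

**Lemma.** *Suppose a $\delta$-chain in $U_0$ of duration $L$ joins $p$ to $p'$, and $N$ is a positive integer with $|L-N|\le\delta N$. Then some $|u|\le C\delta$ takes $p$ to $p'$ inside $U$ in time exactly $N$.*

*Proof.* For $r\in U_0$ and $v\in\mathbb R^n$, start at $r$ and apply $u(t)=v\cdot\beta(t)$, where $\beta(t)=\Phi_r(t)^{-1}G(\varphi_tr)$. The derivative of $X(1)$ with respect to $v$ at $v=0$ is $\Phi_r(1)\int_0^1\beta\beta^Tdt$, which is invertible by (C). By the inverse function theorem and compactness, every point within $O(\delta)$ of $\varphi_1r$ is reached with $u=O(\delta)$.

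Let $r_j$ be the point of the chain at time $jL/N$, with $r_0=p$ and $r_N=p'$. Gronwall's inequality gives $|r_{j+1}-\varphi_1r_j|=O(\delta)$. We can therefore steer from each $r_j$ to $r_{j+1}$, staying within $O(\delta)$ of the chain. ∎

*Proof of Theorem 2.* Let $K$ be chain transitive, and cover it by $\nu=\nu(\delta)$ balls. Sample a $\delta$-chain at integer times. From the current point, jump to the last sample in the same ball, follow the chain for unit time or to its end, and repeat. No ball is used twice. So any two points of $K$ are joined by an $O(\delta)$-chain of duration at most $\nu$.

If $K$ contains an equilibrium, a chain can wait there. Any two points are then joined with any duration $N\ge2\nu$.

Otherwise there are $v_0,t_0>0$ with $|\varphi_tp-p|\ge v_0t$ for $p\in K$ and $0\le t\le t_0$. Among $\nu+1$ points spaced by time $3\delta/v_0$ on one orbit, two share a ball. This gives $o\in K$ and $P$ with
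$$|\varphi_Po-o|\le2\delta,\qquad t_0<P\le3\delta\nu/v_0 .$$
Since $P>t_0$, repeating this loop gives an $O(\delta)$-chain. Take $N=\lceil2\nu+P/\delta\rceil\le C\nu$. Go from $p$ to $o$, repeat the loop, and go on to $\varphi_Nq$. The number of repetitions can be chosen so that the total duration $L$ satisfies $0\le N-L<P\le\delta N$.

In both cases the Lemma applies with $\delta$ a small multiple of $\epsilon$. In $\mathbb R^n$ we then have $\nu(\delta)\le C\nu(\epsilon)$, which gives the upper bound.

For the lower bound, let $M$ be a Lipschitz constant of $f$ on $U$. Then $|X(T)-\varphi_Tp|\le C\epsilon e^{MT}$, while $|\varphi_Tp-\varphi_Tq|\ge|p-q|e^{-MT}$. So every pair $p\ne q$ needs a time of order at least $\ln(1/\epsilon)$.

Conversely, suppose the times are finite, and let $p,q\in K$. Synchronize $p$ with a point of the backward limit set of $q$, taking $\epsilon$ and $U$ small. Sample the controlled orbit at integer times and move the samples to nearest points of $K$. This gives a chain in $K$, with jumps as small as we wish, from $p$ to that limit set. One more small jump lands on the backward orbit of $q$, which leads to $q$. ∎

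*Proof of Theorem 1.* For (a), wait until both orbits stay within $\delta$ of $K$, and add one jump at each end of the chain just constructed.

Part (b) holds for every system with (C) and (O), by the classical weighted Gramian construction [16]. Evaluate $A=Df$, $G$ and $H=Dh$ along the goal. Let $\Phi(t,s)$ be the transition matrix of $A$, and set
$$W=\int_t^{t+1}e^{-2\alpha(s-t)}\Phi(t,s)G(s)G(s)^T\Phi(t,s)^Tds,$$
$$V=\int_{t-1}^te^{-2\alpha(t-s)}\Phi(s,t)^TH(s)^TH(s)\Phi(s,t)\,ds .$$
These matrices are bounded and uniformly positive definite. They depend only on $X_g(t)$, which is known from its record. Use the feedback
$$u=-G^TW^{-1}\eta,\qquad \dot\eta=A\eta+Gu+V^{-1}H^T\big(h(X)-h(X_g)-H\eta\big).\tag{6}$$
In the variables $e=X-X_g$ and $\tilde e=e-\eta$, the linearization is block triangular, with diagonal blocks $A-GG^TW^{-1}$ and $A-V^{-1}H^TH$. Differentiation gives
$$\dot W\ge AW+WA^T+2\alpha W-GG^T,\qquad \dot V\le-A^TV-VA-2\alpha V+H^TH.$$
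So $e^TW^{-1}e$ and $\tilde e^TV\tilde e$ decay at rate at least $2\alpha$ under the respective blocks. The linearized solutions are $O((1+t)e^{-\alpha t})$, uniformly in the initial time. The remainder is quadratic, and (b) follows.

For (c), note that $z$ is a flat output in the sense of [17]. Where $z\neq0$, it determines the state and the changed parameter:
$$x=(\dot z-3)/z,\quad y=-\dot x-z,\quad w=\dot y-x-y/4,\quad c(t)=(\dot w-w/20)/z .$$
Choose a smooth $z(t)$ equal to that of the free response near $t=0$ and to $z_g$ near the prescribed time. If $z(0)\ge0$, keep it positive for $t>0$. If $z(0)<0$, let it cross zero once, along a short piece of a free solution. On the free pieces the formulas extend smoothly with $c=-1/2$, so they define the required control.

If instead $c=-1/2$ is fixed, the region $z\ge0$, $w\le0$ is forward invariant for all $a(t),b(t),d(t)$. The goal stays away from it. Indeed, $\dot z_g=3+x_gz_g$ keeps $z_g$ above some $z_*>0$, and boundedness gives
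$$w_g(t)=\tfrac12\int_t^\infty e^{(t-s)/20}z_g(s)\,ds\ge10z_* .\qquad∎$$

Condition (C) is typical, however many Lyapunov exponents are positive. Suppose $K$ has no equilibria, and choose $2n$ small times $t_j$ such that the points $\varphi_{t_j}p$ are distinct for each $p$ near $K$. For polynomial $G$ of degree at most $2n-1$, interpolation makes the $n\times2n$ matrix with columns $\Phi_p(t_j)^{-1}G(\varphi_{t_j}p)$ arbitrary. Rank deficiency has codimension $n+1$, while $p$ has only $n$ coordinates. Hence (C) holds for almost every such $G$.

For applications the synchronization time matters most, and hyperbolicity improves (5) greatly. Call $B\subset K$ a *block* if to all $p,q\in B$ there are assigned a point $[p,q]$, with orbit in $U_0$, and a number $s(p,q)$, bounded and Borel in $(p,q)$, such that for some $\lambda>0$ and all $t\ge0$
$$|\varphi_{-t}[p,q]-\varphi_{-t}p|\le Ce^{-\lambda t},\qquad |\varphi_{t+s(p,q)}[p,q]-\varphi_tq|\le Ce^{-\lambda t}.\tag{7}$$
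We take $[p,p]=p$ and $s(p,p)=0$. Thus $[p,q]$ has the past of $p$ and the future of $q$, with phase shift $s(p,q)$. Define the *phase defect*
$$\Delta(p,q,r)=s(p,q)+s(q,r)-s(p,r).$$
The case $r=p$ is the temporal distance used in [13]. We need two standard facts.

First, let $\mu$ be an ergodic invariant probability on $K$, not concentrated at an equilibrium, with exactly one zero Lyapunov exponent. We call $\mu$ *hyperbolic*; the hyperchaotic spectrum $(+,+,0,-)$ is an example. By Pesin's stable manifold theorem [18] there is a block with $\mu(B)>0$. It is a small set on which the local stable and unstable manifolds have uniform size and angle.

Second, let $K$ be a *hyperbolic attractor*: a transitive, locally maximal, uniformly hyperbolic set without equilibria that contains its unstable manifolds. Then $K$ has periodic points, and by transitivity and local product structure it is itself a block [19]. For nearby $p,q$ we take $s(p,q)$ to be the unique small $s$ for which the local strong unstable disc $W^u(p)$ meets $\varphi_{-s}W^s(q)$, where $W^s(q)$ is the local strong stable disc. This function is continuous, with $|s(p,q)|\le C|p-q|$ and $s(p,\varphi_tp)=t$. Call $K$ *phase coherent* if $\Delta$ vanishes on all sufficiently close triples.

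**Theorem 3.** *(a) If $\mu$ is hyperbolic, then $T(\epsilon;p,q)=O(1/\epsilon)$ for $\mu\times\mu$-almost every pair.*

*(b) Let $K$ be a hyperbolic attractor. If it is not phase coherent, then*
$$c_0\ln\frac1\epsilon\le T(\epsilon)\le C\ln\frac1\epsilon\,\ln\ln\frac1\epsilon .\tag{8}$$
*If it is phase coherent, then $c_0\epsilon^{-\gamma}\le T(\epsilon)\le C/\epsilon$ for some $\gamma>0$.*

*(c) Let $\mu$ be hyperbolic. Suppose a block $B$ of positive measure contains a periodic point, and the distribution of $\Delta$ under $\mu^3$ on $B^3$ is not singular with respect to Lebesgue measure. Then $T(\epsilon;p,q)=O\big(\ln\frac1\epsilon\,\ln\ln\frac1\epsilon\big)$ for almost every pair.*

*Proof.* Put $\ell=\lambda^{-1}\ln(1/\delta)$, so that the distances in (7) are $O(\delta)$ for $t\ge\ell$. At the end $\delta$ is taken to be a small multiple of $\epsilon$.

For (a), let $Z$ be the set of pairs $(p,q)$ for which
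$$\{t>0:\ \varphi_tp\in B,\ \varphi_{t+\sigma}q\in B\}$$
has density zero for every rational $\sigma$. The set $Z$ is invariant under $\varphi_t\times\varphi_{t'}$ for all rational $t,t'$, so by ergodicity it has measure $0$ or $1$. For $\sigma=0$ the mean density is $\mu(B)^2>0$, so $Z$ is null.

By Birkhoff's theorem, almost every pair therefore has a $\sigma$ for which such a time $t$ exists in $[\ell,2\ell]$ for all large $\ell$. For $N\ge3\ell+|\sigma|$, the orbit of $[\varphi_tp,\varphi_{t+\sigma}q]$ gives an $O(\delta)$-chain from $p$ to $\varphi_Nq$ of duration $N-\sigma+O(1)$. The Lemma applies once $\delta N\ge|\sigma|+C$. This proves (a).

We prove (b) and (c) together in five steps. In (b) take $B=K$. Let $o\in B$ be periodic with period $P$. Call a point *$t_0$-regular* if, for all $t\ge t_0$, its orbit visits $B$ during both $[t,2t]$ and $[-2t,-t]$. In (b) every point is $0$-regular. In (c) almost every point is $t_0$-regular for some $t_0$, by Birkhoff's theorem.

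*Step 1: connections.* Let $p,q$ be $t_0$-regular, with $\ell\ge t_0$. Choose $t\in[2\ell,4\ell]$ with $\varphi_tp\in B$. By (7), the orbit of $[\varphi_tp,o]$ passes within $O(\delta)$ of $p$, then of $\varphi_\ell p$, then of $o$. This gives $O(\delta)$-chains of duration $O(\ell)$ from $p$ to $o$ and from $\varphi_\ell p$ to $o$. Reversing time gives one from $o$ to $\varphi_{-\ell}p$.

For $N\ge3\ell$, choose $t\in[N/3,2N/3]$ with $\varphi_tq\in B$, and use the orbit of $[o,\varphi_tq]$. We obtain an $O(\delta)$-chain from $p$ through $o$ to $\varphi_Nq$, of duration
$$L_0\le 2N/3+O(\ell).\tag{9}$$
For $N\ge P/\delta$, inserting turns around the periodic orbit brings the duration within $P$ of $N$. The Lemma then gives $T(\epsilon)\le C/\epsilon$ in (b). To do better we must remove the remaining phase error.

*Step 2: there are many defects.* We claim that in the noncoherent case of (b), and in (c), there is a $t_0$ for which the set $\mathcal D$ of defects of $t_0$-regular triples in $B$ has positive Lebesgue measure. In (c), the distribution of $\Delta$ would otherwise be carried by a countable union of null sets.

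In (b), take a very close triple with $\Delta(p,q,r)\ne0$, and put $r'=[q,r]\in W^u(q)$. Uniqueness of $s$ gives $s(q,r')=0$ and $s(p,r')=s(p,r)-s(q,r)$. Hence $\Delta(p,q,r')=\Delta(p,q,r)$. Now move $r'$ to $q$ inside the disc $W^u(q)\subset K$. The defect changes continuously to $\Delta(p,q,q)=0$, so $\mathcal D$ contains an interval.

*Step 3: defects are differences of loop durations.* Let $S$ be the set of durations, between $1$ and $C_1\ell$, of $C_1\delta$-chains in $U_0$ from $o$ to $o$, where $C_1$ is a large constant. For each $t_0$-regular $p\in B$, fix the chains of Step 1 from $o$ to $\varphi_{-\ell}p$ and from $\varphi_\ell p$ to $o$. Let their durations be $t_-(p)$ and $t_+(p)$. Joining such chains along the orbit of $[p,q]$ gives
$$L(p,q):=t_-(p)+2\ell+s(p,q)+t_+(q)\in S.$$
The unknown durations $t_\pm$ cancel in the combination
$$L(p,q)+L(q,r)-L(p,r)-L(q,q)=\Delta(p,q,r).\tag{10}$$
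Write $mS$ for the set of sums of $m$ elements of $S$. Then $2S-2S\supset\mathcal D$. The set $\mathcal D$ does not depend on $\delta$, and $\mathcal D-\mathcal D$ contains a neighborhood of $0$ by Steinhaus's theorem. So there is an $m$, independent of $\delta$, such that $E=mS \bmod P$ satisfies
$$E-E=\mathbb R/P\mathbb Z.$$

*Step 4: from differences to sums.* Loops cannot be run backwards, so we need sums of durations. We use a form of Ruzsa's triangle inequality, an argument familiar from the study of sets with many differences [20].

On the circle $\mathbb R/P\mathbb Z$, with normalized measure $|\cdot|$, define the open sets $I_0=(-\delta,\delta)$ and $I_{j+1}=I_j+E$. Every $t$ equals $\theta-\theta'$ with $\theta,\theta'\in E$, and then
$$I_j+\theta\subset I_{j+1}\cap(I_{j+1}+t).$$
Taking measures and integrating over $t$ gives $|I_j|\le|I_{j+1}|^2$. Hence
$$|I_j|\ge(2\delta/P)^{2^{-j}}>\tfrac12\qquad\text{for some } j=O(\ln\ell).$$
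For this $j$, the set $I_j+I_j$ is the whole circle. So every residue modulo $P$ lies within $2\delta$ of the total duration of $2jm$ loops. That duration is $O(\ell\ln\ell)$. Each loop lasts at least unit time, so their concatenation is still an $O(\delta)$-chain.

Take $N=\lceil C_2\ell\ln\ell\rceil$ with $C_2$ large, and apply this to the residue of $N-L_0$. By (9), the loops fit into the available time. The time left over is within $2\delta$ of a nonnegative multiple of $P$, and we fill it with turns around the periodic orbit. The resulting chain from $p$ to $\varphi_Nq$ has duration within $2\delta$ of $N$. The Lemma gives (c) and the upper bound in (8). The lower bound in (8) is part of (5).

*Step 5: the coherent case.* A controlled orbit that starts in $K$ stays within $O(\epsilon)$ of $K$. To see this, take a point near $K$ and linearize $\varphi_{t_1}$, for a large fixed $t_1$, at the nearest point of $K$. The stable component of the displacement is strongly contracted. The rest is tangent to a weak unstable disc, which lies in $K$. So $\varphi_{t_1}$ at least halves small distances to $K$, while the control adds $O(\epsilon)$ in that time.

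Fix a small $\tau$ and a finite $\tau$-dense set $Q\subset K$ containing $o$. Suppose $T(\epsilon)<J\tau$ for an integer $J$. Then for every $t\in[0,\tau]$ some $|u|\le\epsilon$ takes $o$ to $\varphi_to$ in time exactly $J\tau$. Choose $p_j\in K$ within $O(\epsilon)$ of $X(j\tau)$, with $p_0=o$ and $p_J=\varphi_to$. Choose $q_j\in Q$ within $O(\tau)$ of $p_j$, with $q_0=q_J=o$.

Coherence says that $s$ is additive on close points. Therefore
$$s(p_j,p_{j+1})=\tau+s(\varphi_\tau p_j,p_{j+1})=\tau+O(\epsilon),\tag{11}$$
and also
$$s(p_j,p_{j+1})=-s(q_j,p_j)+s(q_j,q_{j+1})+s(q_{j+1},p_{j+1}).$$
Summing over $j$ gives
$$t=J\tau-\sum_{j<J}s(q_j,q_{j+1})+O(J\epsilon).$$
The sum depends only on how often each of the $k=|Q|^2$ pairs occurs, so it takes at most $(J+1)^k$ values. Since $t$ fills $[0,\tau]$, we get $\tau\le C\epsilon(J+1)^{k+1}$. This is the required bound, with $\gamma=1/(k+1)$. ∎

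The noncoherent case is the typical one among nontrivial hyperbolic attractors [14]. An attractor that is a suspension with constant return time is coherent. There $s$ is the increment of a global phase, and (11) shows that a phase lag changes at rate $O(\epsilon)$. So the order $1/\epsilon$ in (a) and (b) cannot be improved in general.

These results have limits. The controller has memory and uses the model. Exact coincidence assumes noise-free records, while the feedback (6) removes small errors in the response state. For the Rössler model, Theorems 1 and 2 need no hyperbolicity assumption, and Theorem 3(a) applies to every compactly supported ergodic measure with spectrum $(+,+,0,-)$. The additional hypotheses of Theorem 3(b) and (c) have not been verified for that model. Whether the factor $\ln\ln(1/\epsilon)$ is ever needed is left open.

In summary, the four-parameter, four-variable local scheme of [7] can be replaced by any of the sixteen choices of one parameter and one variable. Each choice gives exact synchronization on the whole attractor with arbitrarily small changes, and allows arbitrarily negative conditional exponents. Under (C) and (O), the same holds in any dimension precisely on chain transitive sets. On hyperbolic attractors the optimal time is logarithmic in $1/\epsilon$, up to a double logarithm, exactly when the attractor is not phase coherent.
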